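\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharp conditions for mean growth and zeros of solutions]
{Sharp coefficient conditions for the mean growth and the zeros of solutions of linear differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All solutions of $f''+Af=0$ in the unit disc are shown to lie in the Smirnov class whenever
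$\min\{|A|^2(1-|z|^2)^3,|A|^{1/2}\}$ is integrable. This settles a problem of Gr\"ohn, Nicolau and R\"atty\"a, and the integrand is optimal. The result holds for equations of any order $k$. Under Carleson measure conditions on the coefficients, the possible solutions are exactly the products of $k-1$ interpolating Blaschke products and the exponential of a $\BMOA$ function. For coefficients of norm at most $K$, the best Hardy exponent is of the order $1/(K+K^2)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq:de2}
f''+Af=0
\end{equation}
and with its higher order version
\begin{equation}\label{eq:dek}
f^{(k)}+A_{k-1}f^{(k-1)}+\dots+A_1f'+A_0f=0,\qquad k\geq2,
\end{equation}
whose coefficients are analytic in the unit disc $\D$. We look for the weakest size conditions on the coefficients that control the zeros and the integral means of all solutions.

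First we fix the notation. Area measure is $dm$, and $d\lambda$ is the normalized arc length on $\T=\partial\D$. We write $D(z,r)$ for Euclidean discs, and $\vp_a(z)=(a-z)/(1-\overline az)$. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$ and $\asymp$ depend only on $k$.

The Hardy spaces are denoted by $H^p$. An analytic function $f$ is in the Nevanlinna class $\mathcal N$ if
\[
m(r,f)=\int_\T\log^+|f(r\zeta)|\,d\lambda(\zeta)
\]
is bounded for $0<r<1$, and in the Smirnov class $\mathcal N^+$ if these integrands are uniformly integrable. A positive measure $\mu$ on $\D$ is a Carleson measure if
\[
\nm{\mu}=\sup_{a\in\D}\int_\D|\vp_a'|\,d\mu<\infty.
\]
This quantity is comparable to the supremum of $\mu(Q_I)/\lambda(I)$ over the arcs $I\subset\T$, where $Q_I=\{r\zeta:\zeta\in I,\ 0<1-r\leq\lambda(I)\}$. A sequence $\{z_n\}\subset\D$ is uniformly separated if $\inf_n\prod_{l\neq n}|\vp_{z_n}(z_l)|>0$. Equivalently, it is separated in the pseudo-hyperbolic metric and $\sup_a\sum_n(1-|\vp_a(z_n)|^2)<\infty$. Its Blaschke product is then called interpolating; finite and empty sequences are allowed. See \cite{D,Ga} for this material.

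For $n\geq1$, let $X_n$ be the Banach space of analytic functions $A$ with
\[
\nm{A}_{X_n}^2=\sup_{a\in\D}\int_\D|A(z)|^2(1-|z|^2)^{2n-1}|\vp_a'(z)|\,dm(z)<\infty.
\]
Thus $X_2$ is the space $F^2$ of \cite{GNR}, and $\nm{g}_{\BMOA}=\nm{g'}_{X_1}$ is one of the usual seminorms of $\BMOA$. By \cite[Theorem~3.2]{R03}, $X_n$ consists of the $n$th derivatives of $\BMOA$ functions. Hence differentiation $X_n\to X_{n+1}$ and integration from the origin $X_{n+1}\to X_n$ are bounded. Subharmonicity gives
\begin{equation}\label{eq:prod}
\sup_{z\in\D}|A(z)|(1-|z|^2)^n\lesssim\nm{A}_{X_n},\qquad
\nm{AB}_{X_{n+l}}\lesssim\nm{A}_{X_n}\nm{B}_{X_l}
\end{equation}
for $n,l\leq k$. By the John--Nirenberg theorem (see \cite{CS}),
\begin{equation}\label{eq:JN}
e^g\in H^p\quad\text{whenever}\quad p\,\nm{g}_{\BMOA}\leq c.
\end{equation}

Our starting point is the work \cite{GNR} of Gr\"ohn, Nicolau and R\"atty\"a. The state of the questions studied there is as follows.

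\begin{enumerate}
\item[(a)] \emph{Nevanlinna class.} All solutions of \eqref{eq:de2} are in $\mathcal N$ if $|A|^{1/2}$ is integrable \cite[Theorem~5]{P}, and also if $|A|(1-|z|^2)$ is integrable \cite[Theorem~4.5]{H}. The first result extends to \eqref{eq:dek}, with the integrands $|A_j|^{1/(k-j)}$ \cite{HKR}. By \cite[Proposition~5]{GNR}, the condition
\begin{equation}\label{eq:conj}
\int_\D|A(z)|^2(1-|z|^2)^3\,dm(z)<\infty
\end{equation}
suffices for the zero-free solutions of \eqref{eq:de2}. The problem raised after that proposition is to treat all solutions, if necessary under the extra hypothesis that $|A|(1-|z|^2)^2$ is bounded. To our knowledge it has remained open.

\item[(b)] \emph{Zeros.} If $|A|^p(1-|z|^2)^{2p-1}dm$ is a Carleson measure, then the non-trivial solutions of \eqref{eq:de2} have uniformly separated zeros. This is \cite[Theorem~1]{GNR} for $p=1$, and a result of Gr\"ohn and Nicolau \cite[Corollary~5]{GN} for all $0<p<\infty$. Every uniformly separated sequence occurs with some $A\in X_2$ \cite{G17}. For higher orders there is a result on zeros of maximal multiplicity \cite[Theorem~1]{GHR}.

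\item[(c)] \emph{Hardy spaces.} If $A\in X_2$, then the normal solutions of \eqref{eq:de2} are in some $H^p$ \cite[Corollary~9]{GNR}. Gr\"ohn \cite{G25} removed the normality by showing that every non-trivial solution is of the form $Be^g$, with $B$ interpolating and $g\in\BMOA$. No estimate for $p$ is given there. For \eqref{eq:dek}, solutions are known to be in $H^p$ when the coefficients have small norms \cite{R07}; see also \cite{C}.
\end{enumerate}

\section{Results}

The large and the small values of the coefficients play different roles. Let $\ve=\ve(k)\in(0,1)$ be the constant fixed in Section~\ref{sec:carleson}, and put
\[
\beta_j(z)=|A_j(z)|^{1/(k-j)}(1-|z|^2),\qquad E_j=\{z\in\D:\beta_j(z)>\ve\}.
\]
To \eqref{eq:dek} we attach the measures
\begin{equation}\label{eq:measures}
d\nu=\sum_{j=0}^{k-1}|A_j|^{\frac1{k-j}}\one_{E_j}\,dm,\qquad
d\mu=d\nu+|A_0|^2(1-|z|^2)^{2k-1}\one_{\D\setminus E_0}\,dm.
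\end{equation}
The first one governs the zeros and the second one the growth. Clearly,
\begin{equation}\label{eq:min}
d\mu\lesssim\sum_{j=0}^{k-1}\min\Big\{|A_j|^2(1-|z|^2)^{2(k-j)-1},\,|A_j|^{\frac1{k-j}}\Big\}\,dm.
\end{equation}

\subsection{Integral conditions}

Write $J(f)=\sum_{j=0}^{k-1}|f^{(j)}(0)|$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $f$ be a non-trivial solution of \eqref{eq:dek}, and let $0<r<1$.
\begin{enumerate}
\item[\rm(i)] We have
\[
\int_\T\log|f(r\zeta)|\,d\lambda(\zeta)\leq\log J(f)+C\big(1+\nu(\D)\big).
\]
In particular, if $\nu$ is finite, then the zeros of $f$ form a Blaschke sequence.
\item[\rm(ii)] We have $m(r,f)\leq\log^+J(f)+C(1+\mu(\D))$. If $\mu$ is finite, then $f\in\mathcal N^+$.
\end{enumerate}
\end{theorem}

In view of \eqref{eq:min}, this solves the problem in (a) with no extra hypothesis.

\begin{corollary}\label{cor:main}
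All solutions of \eqref{eq:de2} belong to $\mathcal N^+$ provided that
\[
\int_\D\min\big\{|A(z)|^2(1-|z|^2)^3,\,|A(z)|^{1/2}\big\}\,dm(z)<\infty.
\]
In particular, this is so under \eqref{eq:conj}.
\end{corollary}

Since $|A|(1-|z|^2)$ is a weighted geometric mean of the two terms in the minimum, both earlier conditions in (a) are special cases. Put
\[
\Phi(t)=\min\{t^2,t^{1/k}\}.
\]
For $k=2$, the integrand in Corollary~\ref{cor:main} is $\Phi(|A|(1-|z|^2)^2)/(1-|z|^2)$. The next result says that $\Phi$ cannot be reduced, even along a sequence of values.

\begin{theorem}\label{thm:gauge}
Let $\Psi$ be continuous and non-decreasing on $[0,\infty)$, with $0\leq\Psi\leq\Phi$ and $\inf_{t>0}\Psi(t)/\Phi(t)=0$. Then there is an analytic function $A$ in $\D$ such that
\[
\cI(A)=\int_\D\Psi\big(|A(z)|(1-|z|^2)^k\big)\frac{dm(z)}{1-|z|^2}<\infty,
\]
while $f^{(k)}+Af=0$ has a solution outside $\mathcal N$.
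\end{theorem}

The arguments in \cite{G25,GN,GNR} rest on second order tools, such as Nehari's univalence criterion and an estimate of Bishop and Jones for the Schwarzian derivative. We use Green's formula instead, as Pommerenke did in \cite{P}, and apply it to $\log\sum_js^{2j}|f^{(j)}|^2$. The length $s=s(z)$ decreases towards the boundary. This produces a negative term, which absorbs the contribution of the zeros. Where the coefficients are large, $s$ is roughly $\min_j|A_j|^{-1/(k-j)}$, the scale familiar from the growth estimates in \cite{HKR,P}.

\subsection{Carleson measure conditions}

Theorem~\ref{thm:main} has a conformally invariant form. The passage to it follows the idea behind \cite[Theorem~1]{GNR}.

\begin{theorem}\label{thm:carleson}
Let $f$ be a non-trivial solution of \eqref{eq:dek}, and let $\{z_n\}$ be its zeros, repeated according to multiplicity.
\begin{enumerate}
\item[\rm(i)] If $\nu$ is a Carleson measure, then $\{z_n\}$ is a union of $k-1$ uniformly separated sequences, and
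\[
\sup_{a\in\D}\sum_n\big(1-|\vp_a(z_n)|^2\big)\leq C(1+\nm\nu).
\]
For $k=2$ we also have $\inf_n\prod_{l\neq n}|\vp_{z_n}(z_l)|\geq e^{-C(1+\nm\nu)}$.
\item[\rm(ii)] If $\mu$ is a Carleson measure, then $f=Be^g$, where $B$ is a Blaschke product and $\nm g_{\BMOA}\leq C(1+\nm\mu)$. Hence $f\in H^p$ for $0<p\leq c/(1+\nm\mu)$.
\end{enumerate}
\end{theorem}

Each hypothesis in (b) makes $\nu$ a Carleson measure. For \eqref{eq:de2}, the qualitative content of Theorem~\ref{thm:carleson} is that of \cite{GN} and \cite{G25}. What is new is the arbitrary order and the linear bounds. The resulting description of the solutions is complete.

\begin{theorem}\label{thm:description}
Let $k\geq2$, and let $f\not\equiv0$ be analytic in $\D$. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $f$ solves an equation \eqref{eq:dek} with $A_j\in X_{k-j}$ for all $j$;
\item[\rm(ii)] $f$ solves an equation \eqref{eq:dek} for which $\mu$ is a Carleson measure;
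\item[\rm(iii)] $f=B_1\cdots B_{k-1}e^g$, where each $B_i$ is an interpolating Blaschke product and $g\in\BMOA$.
\end{enumerate}
\end{theorem}

In particular, every union of $k-1$ uniformly separated sequences occurs in Theorem~\ref{thm:carleson}(i).

\subsection{The best Hardy exponent}

Let $p_k(K)$ be the supremum of those $p$ for which all solutions of \eqref{eq:dek} are in $H^p$ whenever $\max_j\nm{A_j}_{X_{k-j}}\leq K$.

\begin{theorem}\label{thm:exponent}
For each $k\geq2$,
\[
p_k(K)\asymp\frac1{K+K^2},\qquad 0<K<\infty.
\]
The same is true if only the equations $f^{(k)}+Af=0$ are admitted.
\end{theorem}

By \eqref{eq:JN}, first order equations allow an exponent of the order $1/K$ for all $K$. The quadratic loss for $k\geq2$ comes, in our examples, from the zeros of the solutions. We do not determine the best values of $\ve$ or of the multiplicative constants.

\section{Auxiliary results for Theorem~\ref{thm:main}}

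From now on $\delta=\delta(z)=1-|z|$. In this section $L\geq1$ is a parameter, and $\nu$ is defined by \eqref{eq:measures} with any $0<\ve\leq1/(4L)$. We first construct the length $s$.

\begin{lemma}\label{lem:scale}
There is a continuous function $h\geq0$ in $\D$, smooth in $\D\setminus\{0\}$, such that $s=L\delta/(1+h)$ satisfies
\begin{equation}\label{eq:scale}
s^{k-j}|A_j|\leq2^{j-k},\qquad j=0,\dots,k-1,
\end{equation}
and such that $\rho=h+\delta|\nabla h|$ is bounded near the origin and
\begin{equation}\label{eq:rho}
\int_\D\rho\,\frac{dm}{|z|\delta}\lesssim L\,\nu(\D).
\end{equation}
\end{lemma}

\begin{proof}
In $D(z,\delta(z)/2)\setminus E_j$ the subharmonic function $|A_j|^{1/(k-j)}$ is at most $2\ve/\delta(z)$. Its sub-mean value property gives
\begin{equation}\label{eq:submean}
\delta\,|A_j(z)|^{1/(k-j)}\leq2\ve+\frac4{\pi\delta}\,\nu\big(D(z,\delta/2)\big).
\end{equation}
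Fix a smooth $\phi\colon[0,\infty)\to[0,1]$ which equals $1$ on $[0,1/2]$ and $0$ on $[3/4,\infty)$, and let
\[
h(z)=\frac{8L}{\pi\delta(z)}\int_\D\phi\Big(\frac{|\xi-z|}{\delta(z)}\Big)\,d\nu(\xi).
\]
The right-hand side of \eqref{eq:submean} is at most $(1+h)/(2L)$, which proves \eqref{eq:scale}. Differentiation gives $\rho(z)\lesssim L\,\nu(D(z,3\delta/4))/\delta$.

If $|z-\xi|<3\delta(z)/4$, then $\delta(z)\asymp\delta(\xi)$ and $|z-\xi|<3\delta(\xi)$. Considering $|z|\leq1/2$ and $|z|>1/2$ separately, we see that the integral of $|z|^{-1}\delta(z)^{-2}$ over all such $z$ is bounded uniformly in $\xi$. Now \eqref{eq:rho} follows from Fubini's theorem.
\end{proof}

We shall use functions $w(z,t)$ on $\D\times\R$ with the following convention. The operators $\nabla$ and $\Delta$ act on $z$ for fixed $t$, a subscript $t$ denotes the derivative in $t$, and \emph{after} the differentiation we substitute $t=\log s(z)$.

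\begin{lemma}\label{lem:green}
Let $w$ and $v$ be smooth real functions on $\D\times\R$, and define
\begin{align*}
P&=-w_t-v_t+\frac{s^2|\Delta w|}{L^2}+\frac{s|\nabla w_t|+s|\nabla v|}{L},\\
S&=|w_t|+|v_t|+s\big(|\nabla w|+|\nabla w_t|+|\nabla v|\big)+s^2|\Delta w|.
\end{align*}
Then, for $0<r<1$,
\[
\int_\T\Big(w+v-\frac{s|\nabla w|}{L}\Big)(r\zeta)\,d\lambda(\zeta)
\leq(w+v)(0)+\frac1{2\pi}\int_{D(0,r)}(P+\rho S)\,\frac{dm}{|z|\delta}.
\]
\end{lemma}

\begin{proof}
Let $\gamma=\log(1/|z|)$ and $\chi=1/(1+h)$. In the punctured disc consider the vector field
\[
V=\chi\gamma\,\nabla w-(w+v)\nabla\gamma.
\]
Since $\gamma$ is harmonic, the chain rule gives
\begin{align*}
\operatorname{div}V={}&\chi\gamma\,\Delta w+\chi\gamma\,\nabla\log s\cdot\nabla w_t+\gamma\,\nabla\chi\cdot\nabla w\\
&-(1-\chi)\nabla\gamma\cdot\nabla w-\nabla\gamma\cdot\nabla v-(w_t+v_t)\,\nabla\log s\cdot\nabla\gamma.
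\end{align*}
We have $|z|\gamma\leq\delta$, $|z||\nabla\gamma|=1$, $\chi\delta=s/L$ and $1-\chi=h\chi$. Moreover,
\[
\nabla\log s=\nabla\log\delta+\nabla\log\chi,\quad
|\nabla\log\chi|\leq|\nabla h|,\quad
\nabla\log\delta\cdot\nabla\gamma=\frac1{|z|\delta}.
\]
After multiplication by $|z|\delta$, the six terms of $\operatorname{div}V$ are therefore at most
\begin{gather*}
(1+h)\frac{s^2|\Delta w|}{L^2},\qquad
(1+\delta|\nabla h|)\frac{s|\nabla w_t|}L,\qquad
\delta|\nabla h|\frac{s|\nabla w|}L,\\
h\frac{s|\nabla w|}L,\qquad
(1+h)\frac{s|\nabla v|}L,\qquad
-(w_t+v_t)+\delta|\nabla h||w_t+v_t|,
\end{gather*}
respectively. Thus $|z|\delta\operatorname{div}V\leq P+\rho S$.

The outward flux of $V$ through $|z|=r$ is $2\pi$ times the mean of $w+v+\chi\gamma\,z\cdot\nabla w$ over that circle, and $|\chi\gamma\,z\cdot\nabla w|\leq s|\nabla w|/L$. As the radius tends to zero, the flux tends to $2\pi(w+v)(0)$. The divergence theorem completes the proof.
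\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We shall choose $L=L(k)\geq20k$ and put $\ve_0=1/(4L)$. The proof is valid for every threshold $0<\ve\leq\ve_0$, with constants depending on $k$ and $\ve$.

By uniqueness, $f,\dots,f^{(k-1)}$ have no common zero. Hence
\[
u(z,t)=\frac12\log\sum_{j=0}^{k-1}e^{2jt}|f^{(j)}(z)|^2
\]
is smooth in $\D\times\R$. Put $Y_j=s^jf^{(j)}$ for $0\leq j\leq k$, and
\[
Q=\sum_{j=0}^{k-1}|Y_j|^2,\qquad
\sigma^2=\frac1Q\sum_{j=1}^{k-1}|Y_j|^2,\qquad
\kappa^2=\frac1Q\sum_{j=1}^{k}|Y_j|^2.
\]
With $\partial=\partial/\partial z$ and sums over $0\leq j\leq k-1$, we compute
\begin{gather*}
u_t=\frac1Q\sum j|Y_j|^2,\qquad 2s\,\partial u=\frac1Q\sum Y_{j+1}\overline{Y_j},\\
s^2\Delta u=2\kappa^2-2|2s\,\partial u|^2,\qquad
s\,\partial u_t=\frac1Q\sum jY_{j+1}\overline{Y_j}-2su_t\,\partial u.
\end{gather*}
Since $\sigma\leq\min\{1,\kappa\}$, the Cauchy--Schwarz inequality yields
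\begin{equation}\label{eq:u}
\sigma^2\leq u_t\leq k\sigma^2,\quad s|\nabla u|\leq\kappa,\quad
0\leq s^2\Delta u\leq2\kappa^2,\quad s|\nabla u_t|\leq4k\kappa^2.
\end{equation}
The differential equation reads $Y_k=-\sum s^{k-j}A_jY_j$. Let $\alpha=s^k|A_0|$. By \eqref{eq:scale} we have $|Y_k|/\sqrt Q\leq\min\{1,\alpha+\sigma\}$, and so
\begin{equation}\label{eq:kappa}
\kappa^2\leq\min\{2,\,3\sigma^2+2\alpha^2\}.
\end{equation}
The constants in \eqref{eq:u} and \eqref{eq:kappa} do not depend on $L$. Since $s(0)\leq L$, we also have $e^u\leq L^kJ(f)$ at the origin.

\smallskip
(i) Let $q=u-\log|f|\in[0,\infty]$, so that $\sigma^2=1-e^{-2q}$. Fix two smooth non-decreasing functions $\psi$ and $\eta$ on $[0,\infty)$ such that
\begin{itemize}
\item $\psi=0$ on $[0,2]$, $\psi'=1$ on $[3,\infty)$, and $0\leq\psi''\leq2$;
\item $\eta=0$ on $[0,1]$, $\eta'=1$ on $[2,3]$, and $\eta$ is constant on $[4,\infty)$.
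\end{itemize}
Then $\psi''\leq2\eta'$. We apply Lemma~\ref{lem:green} to
\[
w=u+\psi(q)-q,\qquad v=\eta(q).
\]
Both functions are smooth at the zeros of $f$, because $\psi(q)-q$ and $\eta(q)$ are constant for $q\geq4$. Moreover, $\log|f|\leq w\leq u$ and $0\leq v\leq C$. As $\log|f|$ is harmonic off the zeros and independent of $t$,
\begin{gather*}
w_t=\psi'u_t,\qquad v_t=\eta'u_t,\qquad
\nabla w=\nabla u+(\psi'-1)\nabla q,\qquad\nabla v=\eta'\nabla q,\\
\nabla w_t=\psi'\nabla u_t+\psi''u_t\nabla q,\qquad
\Delta w=\psi'\Delta u+\psi''|\nabla q|^2.
\end{gather*}
The gradient of $q$ occurs only where $q\leq4$, and there $s|\nabla q|\leq\kappa+|Y_1/Y_0|\leq2+e^4$. Hence $S\lesssim1$. Where $\psi'+\eta'\neq0$ we have $q\geq1$, and thus $u_t\geq\sigma^2\geq1/2$. It follows that
\[
P\leq(\psi'+\eta')\Big(-\frac12+\frac{C_0}L\Big),
\]
where $C_0$ depends only on $k$. Now fix $L=\max\{2C_0,20k\}$. Then $P\leq0$, and the estimate in (i) follows from Lemma~\ref{lem:green} and \eqref{eq:rho}. Jensen's formula gives the assertion on the zeros.

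\smallskip
(ii) We may assume that $J(f)=1$ and $\mu(\D)<\infty$. For $b\geq1$, the function $\Theta(x)=\log(1+e^x/b)$ satisfies $0\leq\Theta''\leq\Theta'\leq\Theta$. This time take $w=\Theta(u)$ and $v=0$. By \eqref{eq:u},
\[
w_t\geq\Theta'\sigma^2,\quad s|\nabla w|\leq\Theta'\kappa,\quad
s^2|\Delta w|\leq3\Theta'\kappa^2,\quad s|\nabla w_t|\leq5k\Theta'\kappa^2.
\]
Since $L\geq20k$, we obtain from \eqref{eq:kappa} that
\[
P\leq\Theta'\Big(-\sigma^2+\frac{\kappa^2}3\Big)\leq\Theta'\alpha^2,\qquad
S\lesssim\Theta',\qquad\frac{s|\nabla w|}L\leq\frac w2.
\]
As $w\geq\log^+(|f|/b)$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:ui}
\sup_{0<r<1}m(r,f/b)\lesssim\log\Big(1+\frac{L^k}b\Big)+\int_\D\frac{e^u}{b+e^u}\,(\alpha^2+\rho)\,\frac{dm}{|z|\delta}.
\end{equation}
On $E_0$ we have $\alpha^2/\delta\leq1/\delta\leq2|A_0|^{1/k}/\ve$, while $\alpha^2/\delta\leq L^{2k}|A_0|^2\delta^{2k-1}$ everywhere. Using $\alpha\leq1$ for $|z|\leq1/2$, and \eqref{eq:rho}, we get
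\[
\int_\D(\alpha^2+\rho)\,\frac{dm}{|z|\delta}\lesssim1+\mu(\D).
\]
The choice $b=1$ in \eqref{eq:ui} proves the estimate for $m(r,f)$. By dominated convergence, the right-hand side of \eqref{eq:ui} tends to zero as $b\to\infty$. This means that the functions $\log^+|f(r\,\cdot)|$ are uniformly integrable, so $f\in\mathcal N^+$.\qed

\section{Auxiliary results for Theorems~\ref{thm:gauge} and~\ref{thm:exponent}}\label{sec:insert}

Let $\cA$ be the algebra of analytic functions whose derivative extends continuously to $\overline\D$. It contains each outer function whose modulus on $\T$ is smooth and positive. Denote by $f_A$ the solution of $f^{(k)}+Af=0$ with $f(0)=1$ and $f'(0)=\dots=f^{(k-1)}(0)=0$. If $A\in\cA$, then $f_A\in\cA$ by Gronwall's lemma.

For $A,G\in\cA$ and an integer $N\geq2k$, we say that
\[
A_{G,N}(z)=A(z)+N^kz^{N-k}G(z)
\]
arises from $A$ by \emph{inserting $G$ at frequency $N$}. The effect on the solution is described by the entire function
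\[
F(w)=\sum_{j=0}^\infty\frac{(-w)^j}{(j!)^k},
\]
which is of order $1/k$.

\begin{lemma}\label{lem:insert}
As $N\to\infty$,
\[
f_{A_{G,N}}(z)-f_A(z)F\big(G(z)z^N\big)\to0
\]
uniformly on $\overline\D$. Consequently, for each continuous $\Xi\colon\T\times\C\to\R$,
\begin{equation}\label{eq:indep}
\int_\T\Xi\big(\zeta,f_{A_{G,N}}(\zeta)\big)\,d\lambda(\zeta)\to
\int_\T\int_\T\Xi\big(\zeta,f_A(\zeta)F(G(\zeta)w)\big)\,d\lambda(w)\,d\lambda(\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Here the constants may depend on $A$ and $G$. Let
\[
W\phi(z)=\frac{z^k}{(k-1)!}\int_0^1(1-t)^{k-1}\phi(tz)\,dt
\]
be the $k$-fold primitive of $\phi$, so that $f_A+W(Af_A)=1$. Replacing $\phi(tz)$ by $\phi(z)$ and evaluating the beta integrals, we find for $\phi\in\cA$ and $n\geq2k$ that
\begin{equation}\label{eq:beta}
\big|n^kW(\phi z^{n-k})-\phi z^n\big|\lesssim\frac{\nm\phi_\infty+\nm{\phi'}_\infty}n.
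\end{equation}
Write $H=f_AF(Gz^N)=\sum_j\phi_jz^{jN}$, where $\phi_j=f_A(-G)^j/(j!)^k$. Since $G\phi_{j-1}=-j^k\phi_j$,
\[
H+W(A_{G,N}H)-1=\sum_{j=1}^\infty\Big(W(A\phi_jz^{jN})+\phi_jz^{jN}-(jN)^kW(\phi_jz^{jN-k})\Big).
\]
The numbers $\nm{\phi_j}_\infty+\nm{\phi_j'}_\infty$ are summable, and $|W(A\phi_jz^{jN})|\lesssim\nm{\phi_j}_\infty/N$. By \eqref{eq:beta}, the right-hand side is $O(1/N)$ uniformly. Thus $E=f_{A_{G,N}}-H$ satisfies
\[
|E(r\zeta)|\leq\frac CN+\int_0^r(1-t)^{k-1}|A_{G,N}(t\zeta)||E(t\zeta)|\,dt,\qquad\zeta\in\T.
\]
The integrals $\int_0^1(1-t)^{k-1}|A_{G,N}(t\zeta)|\,dt$ are bounded in $N$ and $\zeta$, so Gronwall's lemma gives $E=O(1/N)$.

Finally, $\int\Omega(\zeta,\zeta^N)\,d\lambda\to\iint\Omega\,d\lambda\,d\lambda$ for trigonometric polynomials $\Omega$ on $\T^2$, and hence for all continuous $\Omega$. This gives \eqref{eq:indep}.
\end{proof}

Both examples are obtained by the following limit process. Start from $A^{[0]}=0$, let $A^{[l+1]}$ arise from $A^{[l]}$ by finitely many insertions, and write $f_l=f_{A^{[l]}}$. Once $A^{[l]}$ is known, pick a radius $r_l<1$ as close to $1$ as desired, in such a way that $r_l\uparrow1$. Since $A_{G,N}\to A$ and $f_{A_{G,N}}\to f_A$ locally uniformly, sufficiently high frequencies ensure that
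\[
|A^{[l+1]}-A^{[l]}|+|f_{l+1}-f_l|\leq2^{-l-1},\qquad|z|\leq r_l.
\]
Then $A^{[l]}$ converges locally uniformly to an analytic function $A$, and
\begin{equation}\label{eq:limit}
|f_A(z)-f_l(z)|\leq1,\qquad|z|\leq r_l.
\end{equation}

\section{Proof of Theorem~\ref{thm:gauge}}

We first compute the cost of one insertion. Let $b(t)=(2t)^ke^{-t}$, $b_*=\max_{t>0}b(t)$, and
\[
\Psi^*(T)=\int_0^\infty\Psi\big(Tb(t)\big)\frac{dt}t.
\]
Since $\Phi(xT)\leq x^{1/k}\Phi(T)$ for $0\leq x\leq1$,
\[
\frac{\Psi^*(T/b_*)}{\Phi(T)}\leq\int_0^\infty\min\bigg\{\frac{\Psi(T)}{\Phi(T)},\Big(\frac{b(t)}{b_*}\Big)^{1/k}\bigg\}\frac{dt}t.
\]
The hypotheses imply that $\Psi/\Phi\to0$ along a sequence tending to $0$ or to $\infty$. Hence $\Psi^*\lesssim\Phi$, and $\liminf\Psi^*(T)/\Phi(T)=0$ either as $T\to0$ or as $T\to\infty$.

For $A,G\in\cA$ we claim that
\begin{equation}\label{eq:cost}
\lim_{N\to\infty}\cI(A_{G,N})=\cI(A)+\pi\int_\T\Psi^*(|G|)\,d\lambda.
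\end{equation}
Where $\delta\geq N^{-1/2}$, the difference $A_{G,N}-A$ tends to zero uniformly, and the integral over this region tends to $\cI(A)$. In the remaining region put $z=(1-t/N)\zeta$ with $0<t<\sqrt N$. Then $|A_{G,N}(z)|(1-|z|^2)^k$ tends to $|G(\zeta)|b(t)$, and it is bounded by a fixed multiple of $\min\{t,1/t\}^k$. Dominated convergence proves \eqref{eq:cost}.

Next we show that, given $A\in\cA$ and $M,\eta>0$, finitely many insertions at arbitrarily high frequencies produce $\widetilde A\in\cA$ with
\begin{equation}\label{eq:step}
\cI(\widetilde A)\leq\cI(A)+\eta,\qquad\int_\T\log^+|f_{\widetilde A}|\,d\lambda\geq M.
\end{equation}
Put $M'=M+1+\int_\T\log^+|1/f_A|\,d\lambda<\infty$. We shall use the inequality $\log^+|xy|\geq\log^+|y|-\log^+|1/x|$.

Suppose first that the lower limit vanishes as $T\to\infty$. The term of index $\lfloor x^{1/k}/e\rfloor$ shows that $\log F(-x)\gtrsim x^{1/k}$ for large $x$. Hence $m(T,F)\geq\frac13\log F(-T/2)\geq c_1T^{1/k}$ for large $T$. Let $\tau=M'/(c_1T^{1/k})$, and choose a large $T$ for which $\tau<1/4$ and $2\pi\tau\Psi^*(T)<\eta/2$. Take an outer function $G\in\cA$ such that $|G|\leq T$, $|G|=T$ on an arc of measure $\tau$, and $\pi\Psi^*(|G|)<\eta/2$ outside an arc of measure $2\tau$. As $\tau\,m(T,F)\geq M'$, one insertion of $G$ gives \eqref{eq:step}, by \eqref{eq:indep} and \eqref{eq:cost}.

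Suppose then that the lower limit vanishes as $T\to0$. For small $T$, the function
\[
Z(w)=\log|F(Tw)|=-T\operatorname{Re}w+O(T^2),\qquad w\in\T,
\]
has mean zero, $|Z|\leq2T$ and $\int Z^2\,d\lambda\geq T^2/4$. The sum $Z_n=Z(w_1)+\dots+Z(w_n)$ on $\T^n$ therefore satisfies $\int Z_n^2\geq nT^2/4$ and $\int Z_n^4\lesssim n^2T^4$. By H\"older's inequality,
\[
\int_{\T^n}Z_n^+=\frac12\int_{\T^n}|Z_n|\geq c_2T\sqrt n.
\]
Let $n=\lceil(M'/(c_2T))^2\rceil$, and choose a small $T$ with $\pi n\Psi^*(T)<\eta$. Insert the constant $G=T$ successively $n$ times. At the $i$th insertion apply \eqref{eq:cost}, and apply \eqref{eq:indep} to
\[
\Xi(\zeta,x)=\int_{\T^{n-i}}\log^+\big|xF(Tw_1)\cdots F(Tw_{n-i})\big|,
\]
which means $\log^+|x|$ for $i=n$. If the frequencies are successively large enough, then $\cI(\widetilde A)\leq\cI(A)+\eta$ and
\[
\int_\T\log^+|f_{\widetilde A}|\,d\lambda\geq\int_{\T^n}Z_n^+-\int_\T\log^+|1/f_A|\,d\lambda-1\geq M.
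\]
This proves \eqref{eq:step} in both cases.

Now run the limit process of Section~\ref{sec:insert}, obtaining $A^{[l]}$ from $A^{[l-1]}$ by \eqref{eq:step} with $\eta=2^{-l}$ and $M=l+1$. Choose $r_l$ so that $m(r_l,f_l)\geq l$. Fatou's lemma gives $\cI(A)\leq1$, while $m(r_l,f_A)\geq l-\log2$ by \eqref{eq:limit}.\qed

\section{Proof of Theorem~\ref{thm:carleson}}\label{sec:carleson}

The next lemma fixes the threshold $\ve$ in \eqref{eq:measures}. Recall the constant $\ve_0$ from Section~\ref{sec:main}.

\begin{lemma}\label{lem:conformal}
There is $\ve=\ve(k)\in(0,\ve_0]$ with the following property. If $f$ solves \eqref{eq:dek} and $a\in\D$, then $f\circ\vp_a$ solves an equation of the same form whose measures $\widetilde\nu$ and $\widetilde\mu$, formed with the threshold $\ve_0$, satisfy
\[
\widetilde\nu(\D)\lesssim1+\nm\nu,\qquad\widetilde\mu(\D)\lesssim1+\nm\mu.
\]
\end{lemma}

\begin{proof}
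Write $\vp=\vp_a$ and $\omega=\overline a/(1-\overline az)$. Then $\vp''=2\omega\vp'$ and $\omega'=\omega^2$. The functions $T_i=(\vp')^i\,f^{(i)}\circ\vp$ satisfy $T_{i+1}=T_i'-2i\omega T_i$. By induction,
\[
T_i=\sum_{j=1}^id_{ij}\,\omega^{i-j}(f\circ\vp)^{(j)},\qquad i\geq1,
\]
with numerical constants $d_{ij}$ and $d_{ii}=1$. Hence $f\circ\vp$ solves the equation with the coefficients $\widetilde A_0=(\vp')^kA_0\circ\vp$ and
\[
\widetilde A_j=d_{kj}\omega^{k-j}+\sum_{i=j}^{k-1}d_{ij}\omega^{i-j}(\vp')^{k-i}A_i\circ\vp,\qquad1\leq j\leq k-1.
\]
Let $\widetilde\beta_j$ correspond to $\widetilde A_j$. Put $\theta=(1-|z|^2)|\omega|\leq2$ and
\[
M=\max\{\theta,\beta_0\circ\vp,\dots,\beta_{k-1}\circ\vp\}.
\]
Since $(1-|z|^2)|\vp'|=1-|\vp|^2$, there is $C_1=C_1(k)\geq1$ such that
\[
\widetilde\beta_0=\beta_0\circ\vp,\qquad\widetilde\beta_j^{\,k-j}\leq C_1(M+M^{k-j}),\quad0\leq j\leq k-1.
\]
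Set $\ve=\ve_0^k/(2C_1)$. Where $M\leq\ve$ we have $\widetilde\beta_j\leq\ve_0$, and elsewhere $\widetilde\beta_j\lesssim M$. Consequently,
\begin{align*}
\sum_j\widetilde\beta_j\one_{\{\widetilde\beta_j>\ve_0\}}&\lesssim\theta+\sum_j(\beta_j\one_{E_j})\circ\vp,\\
\widetilde\beta_0^{\,2k}\one_{\{\widetilde\beta_0\leq\ve_0\}}&\leq\big(\beta_0^{2k}\one_{\D\setminus E_0}+\beta_0\one_{E_0}\big)\circ\vp.
\end{align*}
Integrate against $dm/(1-|z|^2)$. The assertion follows, because $\int_\D|\omega|\,dm\lesssim1$ and
\[
\int_\D H\circ\vp\,\frac{dm}{1-|z|^2}=\int_\D H\,|\vp'|\,\frac{dm}{1-|z|^2}
\]
for measurable $H\geq0$.
\end{proof}

For $a\in\D$, let $f_a=c_a\,f\circ\vp_a$, where $c_a>0$ is chosen so that $J(f_a)=1$. By Cauchy's estimates there is a point $\xi=\xi(a)$ such that
\begin{equation}\label{eq:xi}
|\xi|=1/4,\qquad|f_a(\xi)|\geq c.
\end{equation}

(i) Put $\Lambda=1+\nm\nu$. Lemma~\ref{lem:conformal} and Theorem~\ref{thm:main}(i), with the threshold $\ve_0$, give
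\begin{equation}\label{eq:upper}
\int_\T\log|f_a(r\zeta)|\,d\lambda(\zeta)\leq C\Lambda,\qquad0<r<1.
\end{equation}
By \eqref{eq:submean}, $|\widetilde A_j|\lesssim\Lambda^{k-j}$ for $|z|\leq1/2$. There the vector $(\Lambda^{-j}f_a^{(j)})_{j=0}^{k-1}$ solves a first order system whose matrix has norm $\lesssim\Lambda$. Gronwall's lemma shows that
\begin{equation}\label{eq:local}
\log|f_a(z)|\leq C_2\Lambda,\qquad|z|\leq1/2.
\end{equation}
The non-negative superharmonic function $C_2\Lambda-\log|f_a|$ dominates its Poisson integral in $D(0,1/2)$. Evaluating at $\xi$ and using \eqref{eq:xi}, we obtain $\int_\T\log|f_a(\zeta/2)|\,d\lambda\geq-C\Lambda$. Subtract this from \eqref{eq:upper} and let $r\to1$. By Jensen's formula,
\[
\frac12\sum_n\big(1-|\vp_a(z_n)|^2\big)\leq\sum_n\log\frac1{\max\{|\vp_a(z_n)|,1/2\}}\leq C\Lambda.
\]

By \eqref{eq:local}, $\{f_a\}$ is a normal family in $D(0,1/2)$. Each limit function has $J=1$, so it vanishes to order at most $k-1$ at the origin. Hurwitz's theorem provides $r_0>0$ such that no pseudo-hyperbolic disc of radius $r_0$ contains $k$ terms of $\{z_n\}$. Join two terms by an edge if their pseudo-hyperbolic distance is less than $r_0/k$. Each component of this graph has at most $k-1$ vertices. Give them distinct labels from $\{1,\dots,k-1\}$. The terms with a common label are separated, and hence uniformly separated by the previous display.

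If $k=2$ and $a=z_n$, then $f_a(0)=0$ and $|f_a'(0)|=1$. The last assertion of (i) follows from \eqref{eq:upper} and Jensen's formula for $f_a(z)/z$.

\smallskip
(ii) Now put $\Lambda=1+\nm\mu$. Lemma~\ref{lem:conformal} and Theorem~\ref{thm:main}(ii) show that $f\in\mathcal N^+$ and $\int_\T\log^+|f_a|\,d\lambda\leq C\Lambda$ for all $a\in\D$. Write $f=BUe^g$, where $B$ is a Blaschke product, $U$ is a singular inner function and $e^g$ is outer. The Poisson integral of the boundary values of $\log|f_a|$ is $\log c_a+\operatorname{Re}g\circ\vp_a$. The Poisson kernel at $\xi$ lies between $3/5$ and $5/3$, so \eqref{eq:xi} implies
\[
\log\frac1{|U(\vp_a(\xi))|}+\frac35\int_\T\log^+\frac1{|f_a|}\,d\lambda
\leq\frac53\int_\T\log^+|f_a|\,d\lambda+C\lesssim\Lambda.
\]
By Harnack's inequality, $\log(1/|U(a)|)\lesssim\Lambda$ for all $a$. An inner function which is bounded away from zero is constant, so we may take $U=1$. Furthermore,
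\[
\sup_{a\in\D}\int_\T\big|\log|f\circ\vp_a|+\log c_a\big|\,d\lambda\lesssim\Lambda.
\]
Thus $\operatorname{Re}g=\log|f|$ has BMO norm $\lesssim\Lambda$ on $\T$. Conjugation is bounded on BMO \cite[Chapter~VI]{Ga}, and hence $\nm g_{\BMOA}\lesssim\Lambda$. The last assertion follows from \eqref{eq:JN}.\qed

\section{Proof of Theorem~\ref{thm:description}}

The implication (i) $\Rightarrow$ (ii) follows from \eqref{eq:min}, and (ii) $\Rightarrow$ (iii) from Theorem~\ref{thm:carleson}. Assume (iii), and put $B=B_1\cdots B_{k-1}$. In this section the constants may depend on the functions involved.

An interpolating Blaschke product $b$ with zeros $\{z_n\}$ satisfies
\begin{equation}\label{eq:KL}
(1-|z_n|)|b'(z_n)|\gtrsim1,\qquad|b(z)|\gtrsim\inf_n|\vp_{z_n}(z)|;
\end{equation}
see \cite{KL}. Together with Cauchy's estimate for $b''$, this gives $|b|+\delta|b'|\gtrsim1$ in $\D$. Therefore any locally uniform limit of functions $\xi\mapsto B_i(z+\delta(z)\xi)$, $z\in\D$, has at most a simple zero at the origin. A product of $k-1$ such limits vanishes there to order at most $k-1$. By Montel's theorem,
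\begin{equation}\label{eq:jet}
\max_{0\leq j\leq k-1}\delta(z)^j|B^{(j)}(z)|\gtrsim1,\qquad z\in\D.
\end{equation}

Let $b$ be one of the $B_i$. We claim that each $\psi\in X_k$ can be written as
\begin{equation}\label{eq:division}
\psi=\sum_{j=1}^{k-1}q_jB^{(j)}+b\psi_1,\qquad q_j\in X_{k-j},\quad\psi_1\in X_k.
\end{equation}
This is trivial if $b$ is constant. Otherwise, for each zero $z_n$ of $b$, choose an index $j(n)$ which attains the maximum in \eqref{eq:jet}. It is not $0$, since $B(z_n)=0$. By \eqref{eq:prod}, \eqref{eq:KL} and \eqref{eq:jet}, the numbers
\[
y_n=\frac{\psi(z_n)}{B^{(j(n))}(z_n)\,b'(z_n)^{k-j(n)}}
\]
are bounded. Carleson's interpolation theorem gives $\phi_j\in H^\infty$ such that $\phi_j(z_n)=y_n$ if $j=j(n)$, and $\phi_j(z_n)=0$ otherwise. Put $q_j=\phi_j(b')^{k-j}\in X_{k-j}$. Then $\psi-\sum q_jB^{(j)}$ belongs to $X_k$ and vanishes at the zeros of $b$. Hence it equals $b\psi_1$ with $\psi_1$ analytic.

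To see that $\psi_1\in X_k$, we argue as in \cite{G25}. Surround the points $z_n$ by pseudo-hyperbolic discs $\Delta_n$ of a fixed small radius with disjoint closures. Outside these discs $|\psi_1|\lesssim|b\psi_1|$ by \eqref{eq:KL}. In $\Delta_n$, the maximum principle and \eqref{eq:prod} give $|\psi_1|\lesssim(1-|z_n|)^{-k}$. The contribution of the discs to $\nm{\psi_1}_{X_k}^2$ is thus bounded by a multiple of $\sup_a\sum_n(1-|\vp_a(z_n)|^2)<\infty$. This proves \eqref{eq:division}.

Apply \eqref{eq:division} to $\psi=-B^{(k)}$ and $b=B_1$, then to the resulting $\psi_1$ and $b=B_2$, and so on. Multiplication by $H^\infty$ functions preserves each $X_n$, so after $k-1$ steps we reach
\[
B^{(k)}+\sum_{j=0}^{k-1}Q_jB^{(j)}=0,\qquad Q_j\in X_{k-j}.
\]
Finally, $e^gB^{(j)}=(d/dz-g')^jf$. By induction and \eqref{eq:prod}, this has the form $f^{(j)}+\sum_{i<j}Q_{ij}f^{(i)}$ with $Q_{ij}\in X_{j-i}$. Substitution gives (i).\qed

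\section{Proof of Theorem~\ref{thm:exponent}}

\subsection*{The lower bound}
By \eqref{eq:min} we have $\nm\mu\lesssim K^2$, so Theorem~\ref{thm:carleson}(ii) gives $p_k(K)\gtrsim1/(1+K^2)$. It remains to prove that $p_k(K)\gtrsim1/K$ for small $K$.

Let $c_1,\dots,c_{k-1}$ be constants of modulus at most $K$. For $\mathbf h=(h_1,\dots,h_{k-1})$ in $X_1\times\dots\times X_{k-1}$, put $h_k=-A_0-\sum_{j=1}^{k-1}A_jh_j$ and
\[
(\mathcal T\mathbf h)_j(z)=c_j+\int_0^z(h_{j+1}-h_1h_j)(\xi)\,d\xi,\qquad1\leq j\leq k-1.
\]
Use the norm $\nm{\mathbf h}=\max_jb^j\nm{h_j}_{X_j}$, with $b=b(k)$ so large that the linear map $\mathbf h\mapsto(\int h_2,\dots,\int h_{k-1},0)$ has norm at most $1/4$. By \eqref{eq:prod}, $\nm{\mathcal T0}\leq CK$, and the Lipschitz constant of $\mathcal T$ on the ball $\nm{\mathbf h}\leq R$ is at most $1/4+C(K+R)$. For small $K$, therefore, $\mathcal T$ is a contraction of the ball of radius $2CK$ into itself.

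Let $\mathbf h$ be its fixed point and $f=\exp\int_0^zh_1$. By induction $f^{(j)}=h_jf$ for $1\leq j\leq k$. So $f$ solves \eqref{eq:dek} with the initial values $(1,c_1,\dots,c_{k-1})$, and $\nm{\log f}_{\BMOA}\lesssim K$. Such initial values span $\C^k$. By \eqref{eq:JN}, all solutions are in $H^p$ for $p\leq c/K$.

\subsection*{The upper bound}
For $0<\alpha\leq1$, the function $(1-z)^{-\alpha}\notin H^{1/\alpha}$ solves $f^{(k)}+Af=0$ with
\[
A(z)=-\alpha(\alpha+1)\cdots(\alpha+k-1)(1-z)^{-k},\qquad\nm A_{X_k}\lesssim\alpha.
\]
Hence $p_k(K)\leq\max\{1,C/K\}$, which suffices for bounded $K$. For large $K$ it is enough to construct, for each integer $n\geq8$, a function $A$ such that
\begin{equation}\label{eq:goal}
\nm A_{X_k}^2\lesssim n,\qquad f_A\notin H^p\quad\text{for }p=8/n.
\end{equation}

The function $F$ is non-constant and of order less than one, so it has a zero. By Jensen's formula there is $R=R(k)$ with $\int_\T\log|F(Rw)|\,d\lambda(w)\geq1$. By convexity,
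\begin{equation}\label{eq:gain}
\int_\T|F(Rw)|^p\,d\lambda(w)\geq e^p\geq1+8/n.
\end{equation}
Take an outer function $q\in\cA$ such that $0<|q|\leq1$ on $\T$, $|q|=1$ outside an arc $I_0$ of measure $3/(2n)$, and $|q|\leq1/2$ on an arc of measure $1/n$. Then $\int|q|^2\,d\lambda\leq1-3/(4n)$. Let $\omega\colon\T\to[0,1]$ be continuous, with $\omega=0$ on $I_0$ and $\int\omega\,d\lambda\geq1-2/n$.

We run the limit process of Section~\ref{sec:insert} with $G_0=R$, $\omega_0=1$ and
\begin{gather*}
A^{[l+1]}(z)=A^{[l]}(z)+N_l^kz^{N_l-k}G_l(z),\\
G_{l+1}(z)=G_l(z)q(z^{M_l}),\qquad\omega_{l+1}(\zeta)=\omega_l(\zeta)\omega(\zeta^{M_l}).
\end{gather*}
Note that $|G_l|\leq R$, with equality where $\omega_l>0$. Put $J_l=\int_\T\omega_l|f_l|^p\,d\lambda$. At step $l$ we choose first $N_l$ and then $M_l$ so large that
\begin{enumerate}
\item[(1)] $N_l\geq2N_{l-1}$, where $N_{-1}=k$, and $N_l\geq2^l\nm{G_l'}_\infty$;
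\item[(2)] $J_{l+1}\geq(1+1/n)J_l$;
\item[(3)] $\int_I|G_{l+1}|^2\,d\lambda\leq(1-\frac1{2n})\int_I|G_l|^2\,d\lambda$ for all arcs $I$ with $\lambda(I)\geq1/N_l$.
\end{enumerate}
Condition (2) can be met because, by \eqref{eq:indep} and \eqref{eq:gain},
\[
\lim_{N_l\to\infty}\lim_{M_l\to\infty}J_{l+1}\geq\Big(1-\frac2n\Big)\Big(1+\frac8n\Big)J_l\geq\Big(1+\frac4n\Big)J_l.
\]
As for (3), the integral $\int_I|G_{l+1}|^2$ tends to $\int_\T|q|^2\int_I|G_l|^2$ as $M_l\to\infty$, uniformly over all arcs $I$, and $|G_l|$ has a positive minimum on $\T$.

By (2), $J_l\to\infty$. If $r_l$ is chosen so that $\int_\T|f_l(r_l\zeta)|^p\,d\lambda\geq J_l/2$, then \eqref{eq:limit} shows that $f_A\notin H^p$.

It remains to estimate the norm of $A=\sum_lN_l^kz^{N_l-k}G_l$. Let $\phi(t)=t^ke^{-t/2}$. We have $|A|\delta^k\leq\sum_l|G_l|\phi(N_l\delta)$, and $\sum_l\phi(N_l\delta)\lesssim1$ by (1). The Cauchy--Schwarz inequality gives
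\[
\int_{Q_I}|A|^2\delta^{2k-1}\,dm\lesssim\sum_{l=0}^\infty S_l,\qquad
S_l=\int_{Q_I}|G_l|^2\phi(N_l\delta)\,\frac{dm}\delta,
\]
for each arc $I$. Let $l_0$ be the first index with $N_{l_0}\lambda(I)\geq1$. For $l<l_0$ we have $S_l\lesssim\lambda(I)(N_l\lambda(I))^k$, and the sum of these terms is $\lesssim\lambda(I)$. For $l\geq l_0$ we use $|G_l(r\zeta)|^2\leq|G_l(\zeta)|^2+2R\nm{G_l'}_\infty(1-r)$. By (1) and (3),
\[
S_l\lesssim\int_I|G_l|^2\,d\lambda+\frac{\nm{G_l'}_\infty}{N_l}\lambda(I)
\lesssim\bigg(\Big(1-\frac1{2n}\Big)^{l-l_0}+2^{-l}\bigg)\lambda(I).
\]
Thus $\sum_lS_l\lesssim n\lambda(I)$, and \eqref{eq:goal} follows.\qed

\begin{thebibliography}{99}

\bibitem{C} N.~Chalmoukis, \emph{Generalized integration operators on Hardy spaces}, arXiv:1909.00636.

\bibitem{CS} J.~A.~Cima and G.~Schober, \emph{Analytic functions with bounded mean oscillation and logarithms of $H^p$ functions}, Math. Z. \textbf{151} (1976), 295--300.

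\bibitem{D} P.~Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{Ga} J.~Garnett, \emph{Bounded Analytic Functions}, revised first edition, Springer, New York, 2007.

\bibitem{G17} J.~Gr\"ohn, \emph{Solutions of complex differential equation having zeros on pre-given sequences}, arXiv:1702.01585.

\bibitem{G25} J.~Gr\"ohn, \emph{Factorization of solutions of linear differential equations}, arXiv:2501.09508.

\bibitem{GHR} J.~Gr\"ohn, J.-M.~Huusko and J.~R\"atty\"a, \emph{Linear differential equations with slowly growing solutions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7201--7227.

\bibitem{GN} J.~Gr\"ohn and A.~Nicolau, \emph{Uniform separation through intermediate points}, arXiv:1501.06702.

\bibitem{GNR} J.~Gr\"ohn, A.~Nicolau and J.~R\"atty\"a, \emph{Mean growth and geometric zero distribution of solutions of linear differential equations}, J. Anal. Math. \textbf{134} (2018), 747--768; arXiv:1410.2777.

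\bibitem{H} J.~Heittokangas, \emph{On complex differential equations in the unit disc}, Ann. Acad. Sci. Fenn. Math. Diss. \textbf{122} (2000), 1--54.

\bibitem{HKR} J.~Heittokangas, R.~Korhonen and J.~R\"atty\"a, \emph{Growth estimates for solutions of linear complex differential equations}, Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 233--246.

\bibitem{KL} A.~Kerr-Lawson, \emph{Some lemmas on interpolating Blaschke products and a correction}, Canad. J. Math. \textbf{21} (1969), 531--534.

\bibitem{P} Ch.~Pommerenke, \emph{On the mean growth of the solutions of complex linear differential equations in the disk}, Complex Variables Theory Appl. \textbf{1} (1982), 23--38.

\bibitem{R03} J.~R\"atty\"a, \emph{$n$-th derivative characterisations, mean growth of derivatives and $F(p,q,s)$}, Bull. Austral. Math. Soc. \textbf{68} (2003), 405--421.

\bibitem{R07} J.~R\"atty\"a, \emph{Linear differential equations with solutions in Hardy spaces}, Complex Var. Elliptic Equ. \textbf{52} (2007), 785--795.

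\end{thebibliography}

\end{document}
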